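# The $C^\infty$ Nekhoroshev theorem from the trapezoid rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the $C^\infty$ Nekhoroshev theorem of Bambusi and Langella, for all initial data and every confinement exponent $b<1/2$. We write down an almost conserved quantity along the given orbit and differentiate it once. The tools are the pigeonhole principle, Leibniz's rule and the binomial formula. No normal form is constructed.

## 1. Statement and background

Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ and consider

$$H(p,q)=\tfrac12|p|^2+\varepsilon V(p,q),\qquad (p,q)\in\mathbb R^d\times\mathbb T^d,\quad \varepsilon>0 .$$

**Theorem 1** (Bambusi–Langella [1, Theorem 1.1]). *Let $V$ be smooth and bounded together with each of its derivatives. Let $0<b<\frac12$ and $M>0$. There is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every solution satisfies*

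$$|p(t)-p(0)|\le\varepsilon^b\qquad\text{for }|t|\le\varepsilon^{-M}.$$

This is their statement, with their constant $C_M$ equal to $1$. Their hypothesis reads "globally bounded". It includes the derivatives, as their symbol estimates require, and Section 4 shows that it must.

We prove a quantitative version. Write $\|f\|_k$ for the supremum of $|\partial^\alpha f|$ over all points and all $|\alpha|\le k$.

**Theorem 2.** *For integers $d,N\ge1$ there are $Q_0,c>0$ with the following property. Let $V\in C^{N+1}$ with $\|V\|_{N+1}\le1$, and let $Q\ge Q_0$ be an integer with $Q^d\sqrt\varepsilon\le1$. Then every solution satisfies*

$$|p(t)-p(0)|\le4Q^d\sqrt\varepsilon\qquad\text{for }|t|\le c\,Q^N/\sqrt\varepsilon .$$

*Theorem 2 implies Theorem 1.* Fix $N$ with $N(\frac12-b)/d>M$, and put $B=1+\|V\|_{N+1}$. Apply Theorem 2 to $V/B$ and $B\varepsilon$, taking for $Q$ the largest integer with $4Q^d\sqrt{B\varepsilon}\le\varepsilon^b$. As $\varepsilon\to0$, this $Q$ is of order $\varepsilon^{-(1/2-b)/d}$, so the stability time exceeds $\varepsilon^{-M}$. ∎

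### Previous results and proofs

Nekhoroshev [10] proved exponentially long stability for analytic steep systems. In the quasi-convex case, the classical exponents $1/(2d)$ are due to Lochak–Neishtadt [6] and Pöschel [11], and Marco–Sauzin [7] treated the Gevrey class. Four proofs are directly relevant here.

* **Global normal form.** Bambusi and Langella [1] use symbol classes, Fourier cutoffs and iterated Lie transforms. They then partition action space into resonant blocks.

* **Periodic averaging.** Lochak [5] replaced the geometry of resonances by Dirichlet's theorem and convexity, and Bounemoura [3] carried this out in class $C^k$. As noted in [1], Lochak's method applies to the present system. It is the simplest earlier route to Theorem 1 that I know. Its main work is the normal form: one solves homological equations, composes Lie transforms on shrinking domains, and controls the $C^k$ norms of the flows and compositions.

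* **Analytic smoothing.** Barbieri, Marco and Massetti [2] treat Hölder perturbations of steep systems by combining a smoothing theorem with analytic normal forms.

* **Discrete averaging.** Gelfreich and Vieiro [4] avoid normal forms for analytic maps. They build a vector field from finite differences of iterates and compare it with a formal embedding flow. They then correct it to a Hamiltonian field and prove that its time-one map approximates the given map.

### What is new

The contribution is the proof. Steps 2–4 below replace the normal form, or the embedding theorem, by a direct computation on a single orbit. The derivative of the action over $j$ periods is exactly an error of the trapezoid rule, and a fixed linear combination of these errors cancels to order $N$. There is no Fourier series, homological equation or auxiliary flow, and no solution is differentiated with respect to its initial data. The only change of variables is affine.

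Several ideas are borrowed. Steps 1 and 5 are a form of Lochak's argument. The near-conservation of the averaged energy, which Steps 2–4 prove, is classical (see Neishtadt [9]). Finite differences of orbits were used in Nekhoroshev theory in [4].

The quantity $E$ below is a continuous-time analogue of the Skeel–Hardy formula [12] for computing the modified energy of a symplectic integrator, in the extrapolated form of Moan and Niesen [8]. In [8] that formula is justified through the existence of a modified Hamiltonian, which is itself an averaging theorem. Here its near-conservation is verified directly. To my knowledge this verification, and the resulting proof of Nekhoroshev's estimate, are new.

None of the cited results is used below.

## 2. Proof of Theorem 2

Solutions exist for all time, since $\dot p$ and $\dot q-p$ are bounded. It suffices to treat $t\ge0$, because $(-p(-t),q(-t))$ solves the system with perturbation $V(-p,q)$. Fix a solution and lift $q$ to $\mathbb R^d$. Put

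$$\mu=2\pi\sqrt d/Q,\qquad \rho=Q^d\sqrt\varepsilon .$$

Constants $C$, and those implied by $O(\cdot)$, depend only on $d$ and $N$. We take $Q_0$ large, so that $\mu$ is small.

### Step 1. A moving frame in which the motion is slow

Cut $\mathbb T^d$ into $Q^d$ cubes of side $2\pi/Q$. Two of the points $j(\mu/\rho)\,p(0)$, $j=0,\dots,Q^d$, fall in the same cube. So there is an integer $1\le m\le Q^d$ such that, with $T=m\mu/\rho$, the vector $Tp(0)$ lies within $\mu$ of a point of $2\pi\mathbb Z^d$. Call that point $T\omega$, and put $r=\mu/T=\rho/m$. Then

$$|p(0)-\omega|\le r,\qquad \sqrt\varepsilon\le r\le\rho\le1,\qquad \eta:=\varepsilon/r^2\le1 .$$

Define a new time $s$ and variables $z=(x,y)\in\mathbb R^{2d}$ by

$$t=Ts,\qquad q=x+sT\omega,\qquad p=\omega+ry .$$

Then $|y(0)|\le1$. With the antisymmetric matrix $J(u,v)=(v,-u)$, Hamilton's equations become

$$z'=\mu J\nabla F(z,s),\tag{1}$$

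where

$$F(z,s)=\tfrac12|y|^2+W(z,s),\qquad W(z,s)=\eta\,V(\omega+ry,\;x+sT\omega).$$

The function $F$ is $1$-periodic in $s$.

From now on, gradients and norms refer to the variable $z$ only, and norms are taken over $U=\{|y|\le4\}$. Whatever the size of $\omega$, we have

$$\|W\|_{N+1}\le\eta,\qquad \|\nabla F\|_N\le C .$$

Fix any $S>0$ such that $|y|\le3$ on $[0,S]$. Since $|y'|\le C\mu$ at all times, $z$ stays in $U$ on $[0,S+N]$.

### Step 2. Each finite difference gains a factor $\mu$

Let $\Delta f(s)=f(s+1)-f(s)$. We claim that, for $1\le k\le N$ and every $\psi\in C^k(\mathbb R^{2d})$,

$$|\Delta^k(\psi\circ z)(s)|\le C\mu^k\,\|\nabla\psi\|_{k-1}\qquad(0\le s\le S+N-k).\tag{2}$$

Put $\psi_\sigma=\nabla\psi\cdot J\nabla F(\cdot,\sigma)$, which is $1$-periodic in $\sigma$. By (1), for every integer $j\ge0$,

$$\Delta(\psi\circ z)(s+j)=\mu\int_s^{s+1}\psi_\sigma\big(z(\sigma+j)\big)\,d\sigma .$$

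Taking $k-1$ differences in $j$ gives

$$\Delta^k(\psi\circ z)(s)=\mu\int_s^{s+1}\big[\Delta^{k-1}(\psi_\sigma\circ z)\big](\sigma)\,d\sigma,\tag{3}$$

where the subscript $\sigma$ is held fixed when $\Delta$ acts. The product rule gives $\|\psi_\sigma\|_{k-1}\le C\|\nabla\psi\|_{k-1}$. Hence (3) proves (2) for $k=1$, and then for all $k\le N$ by induction.

### Step 3. The trapezoid identity

For $0\le s\le S$ and $j=0,\dots,N$, define

$$A_j(s)=\int_s^{s+j}\Big[F(z(\sigma),\sigma)-\tfrac12\big(z(\sigma)-z(s)\big)\cdot\nabla F(z(\sigma),\sigma)\Big]\,d\sigma .$$

(Geometrically, $-\mu A_j$ is the action of $j$ periods of the orbit, closed up by a straight chord.)

Let $\bar F(z)=\int_0^1F(z,\sigma)\,d\sigma$. On the interval of integration $z(\sigma)-z(s)=O(\mu)$, so by periodicity

$$A_j(s)=j\,\bar F(z(s))+O(\mu).\tag{4}$$

Now fix $s$. Write $z_j=z(s+j)$ and $G=\int_s^{s+j}\nabla F(z(\sigma),\sigma)\,d\sigma$. Differentiating $A_j$ and using periodicity, we get

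$$A_j'(s)=F(z_j,s)-F(z_0,s)-\tfrac12(z_j-z_0)\cdot\nabla F(z_j,s)+\tfrac12\,z'(s)\cdot G .$$

By (1), $\mu JG=z_j-z_0$. Since $J$ is antisymmetric,

$$z'(s)\cdot G=\mu J\nabla F(z_0,s)\cdot G=-\nabla F(z_0,s)\cdot(z_j-z_0).$$

Therefore

$$A_j'(s)=F(z_j,s)-F(z_0,s)-\tfrac12(z_j-z_0)\cdot\big(\nabla F(z_j,s)+\nabla F(z_0,s)\big).$$

This is the error of the trapezoid rule on the segment from $z_0$ to $z_j$. The quadratic part of $F$ contributes nothing to it. Thus

$$A_j'(s)=(z_j-z_0)\cdot\chi(z_j),\tag{5}$$

where

$$\chi(w)=\int_0^1\nabla W\big(z_0+\lambda(w-z_0),s\big)\,d\lambda-\tfrac12\nabla W(w,s)-\tfrac12\nabla W(z_0,s).$$

The function $\chi$ depends on the fixed $s$ but not on $j$. It satisfies $\chi(z_0)=0$ and $\|\chi\|_N\le C\eta$.

### Step 4. Cancellation

Put $c_j=\frac{(-1)^{j-1}}{j}\binom Nj$. Every polynomial $P$ of degree at most $N$ with $P(0)=0$ satisfies

$$\sum_{j=1}^Nc_jP(j)=P'(0),\tag{6}$$

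because the $N$-th difference of the polynomial $P(X)/X$ vanishes. Define

$$E(s)=\sum_{j=1}^Nc_jA_j(s).$$

By (4), and (6) with $P(X)=X$,

$$E(s)=\bar F(z(s))+O(\mu).\tag{7}$$

To estimate $E'$, expand both factors in (5) by the binomial formula $f(s+j)=\sum_k\binom jk\Delta^kf(s)$. Both factors vanish at $j=0$, so

$$E'(s)=\sum_{k,l=1}^N\left[\sum_{j=1}^Nc_j\binom jk\binom jl\right]\Delta^kz(s)\cdot\Delta^l(\chi\circ z)(s).\tag{8}$$

The polynomial $\binom Xk\binom Xl$ has degree $k+l$ and a double zero at $0$. By (6), the bracket vanishes when $k+l\le N$. Each remaining term is $O(\eta\mu^{k+l})$, by (2) applied to the coordinate functions and to the components of $\chi$. Hence

$$|E'(s)|\le C\eta\,\mu^{N+1}\qquad(0\le s\le S).\tag{9}$$

### Step 5. Confinement

We have $\big|\bar F-\frac12|y|^2\big|\le1$ and $|y(0)|\le1$. So (7) and (9) give, for a constant $C_1=C_1(d,N)$,

$$\tfrac12|y(S)|^2\le\tfrac52+C_1\mu+C_1\eta\,\mu^{N+1}S .$$

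Take $Q_0$ so large that $C_1\mu\le1$. If $|y|$ ever reaches $3$, let $S$ be the first time it does. The inequality then forces $C_1\eta\mu^{N+1}S\ge1$. In the original time this reads

$$TS\ge\frac{r}{C_1\,\varepsilon\,\mu^N}\ge\frac1{C_1\sqrt\varepsilon\,\mu^N}=\frac{c\,Q^N}{\sqrt\varepsilon}.$$

Up to that time, or forever if $|y|$ never reaches $3$,

$$|p(t)-p(0)|=r\,|y(s)-y(0)|\le4r\le4Q^d\sqrt\varepsilon .$$

This proves Theorem 2, and with it Theorem 1. ∎

## 3. Complement: exponential times

This section is not needed for Theorem 1. Several of the earlier proofs give exponentially long times for analytic systems. The same quantity $E$ does so too, if $N$ is allowed to grow with $Q$. No improvement of the known exponents is claimed.

**Theorem 3.** *Suppose that $V$ extends holomorphically to $\{|\operatorname{Im}(p,q)|<3\delta\}$, with $|V|\le1$ there. There are $Q_0,c>0$, depending only on $d$ and $\delta$, such that for every integer $Q\ge Q_0$ with $Q^d\sqrt\varepsilon\le1$, every solution satisfies*

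$$|p(t)-p(0)|\le4Q^d\sqrt\varepsilon\qquad\text{for }|t|\le e^{cQ}/\sqrt\varepsilon .$$

*Proof.* Constants now depend only on $d$ and $\delta$. Keep the definitions of Section 2, with $N=\lfloor\kappa/\mu\rfloor$ for a small constant $\kappa$. We need versions of (7) and (9) that are uniform in $N$.

Fix $s\in[0,S]$. For small $\kappa$, the orbit stays in $U$ and within $\delta$ of $z_0=z(s)$ during $[s,s+N]$. Let $D$ be the complex ball of radius $2\delta$ about $z_0$. On $D$ we have $|F|,|\nabla F|\le C$ and $|\chi|\le C\eta$.

Iterate (3), each time applying Cauchy's estimate with a loss of $\delta/N$ in the radius. Each iteration contributes a factor at most $C_2N\mu\le\theta:=C_2\kappa$. So, for $\psi$ holomorphic on $D$,

$$|\Delta^k(\psi\circ z)(\sigma)|\le\theta^k\sup_D|\psi|\qquad(0\le k\le N,\ \ s\le\sigma\le s+N-k).\tag{10}$$

Require $\theta\le\frac1{10}$. In (8), apply (10) to the components of $w-z_0$ and of $\chi(w)$. Since $|c_j|\le\binom Nj$ and $\sum_k\binom jk=2^j$, we get

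$$|E'(s)|\le C\eta\,\theta^{N+1}\sum_j\binom Nj4^j\le C\eta\,2^{-N}.$$

Next, for $0\le k<N$, put

$$g_\sigma(w)=F(w,\sigma)-\tfrac12(w-z_0)\cdot\nabla F(w,\sigma),\qquad a_k=\int_s^{s+1}\big[\Delta^k(g_\sigma\circ z)\big](\sigma)\,d\sigma .$$

Then $a_0=A_1=\bar F(z_0)+O(\mu)$, and $|a_k|\le C\theta^k$ by (10). Periodicity and the binomial formula give $A_{j+1}-A_j=\sum_k\binom jka_k$, hence $A_j=\sum_k\binom j{k+1}a_k$. By (6),

$$E(s)=\sum_{k=0}^{N-1}\frac{(-1)^k}{k+1}\,a_k=\bar F(z(s))+O(\mu+\theta).$$

The inequality of Step 5 becomes

$$\tfrac12|y(S)|^2\le\tfrac52+C_3(\mu+\theta)+C_3\eta\,2^{-N}S .$$

Choose $\kappa$, and then $Q_0$, so that $C_3(\mu+\theta)\le1$ and $N\ge1$. If $S$ is the first time at which $|y|=3$, then

$$TS\ge\frac{\mu\,2^N}{C_3\sqrt\varepsilon}\ge\frac{e^{cQ}}{\sqrt\varepsilon}$$

for a suitable $c>0$ and large $Q_0$. We conclude as in Step 5. ∎

## 4. The boundedness hypothesis

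Theorem 1 is false if only $V$ itself is assumed bounded. Take $d=2$ and $L=p_2\sin q_1-p_1\sin q_2$. Let $\beta:\mathbb R\to[0,1]$ be smooth, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. The function

$$V=\sum_{n\ge1}\beta(|p|-n)\,\sin\!\Big(n\big[L+\tfrac12(n^2-|p|^2)\big]\Big)$$

is smooth, and $|V|\le1$. For $\varepsilon=1/n$ we have $\nabla H=\nabla L$ on the circle $\{q=0,\ |p|=n\}$. So $q(t)=0$, $p(t)=n(\cos t,\sin t)$ is a solution, and $|p(\pi)-p(0)|=2/\varepsilon$.
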